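\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{L}}
\newcommand{\St}{\mathcal{N}}

\title{Decidability and Universality of Subshifts with Addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the model-checking of subshifts against first-order logic with addition. If this problem is decidable, then all minimal subsystems and all ergodic measures are bounded-to-one extensions of group rotations. Presburger arithmetic expanded by any word of positive entropy defines multiplication. For uniformly recurrent morphic words we find the exact border: the theory is decidable under a Pisot condition, and otherwise multiplication is definable. We also give a primitive substitution which is universal for one-counter automata, answering two questions of Salo.
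\end{abstract}

\section{Introduction}

The \emph{model-checking problem} of a subshift $X$ for a class of languages asks whether a given language of the class contains a word occurring in $X$. Delvenne, K\r{u}rka and Blondel \cite{DKB} used this problem to define computational universality, and asked how universality is related to dynamics. For regular languages the relation is loose. The full shift and all recursive minimal subshifts are decidable \cite{DKB}, while Salo \cite{Sa} constructed universal subshifts with a single nontrivial subsystem. Salo went on to ask what happens for harder languages, in particular on minimal and substitutive subshifts.

In combinatorics on words, the usual way to go beyond regular languages is first-order logic with addition of positions. We call the languages it defines \emph{additive}. They include the starfree languages, the squares and the palindromes. For an infinite word $x$, the corresponding object is the structure $\St_x$ obtained by adding $x$ to Presburger arithmetic. Its theory is decidable when $x$ is automatic in an integer base \cite{BHMV} or in a Pisot numeration system \cite{BH,CCDO}, and this is the basis of the theorem prover Walnut \cite{Sh}. The common theory of all Sturmian words is decidable too \cite{HMOSSS}. The general question is classical; see \cite[Problem~1]{KNO} for a recent statement.

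\begin{question}
For which words $x$ is the theory of $\St_x$ decidable?
\end{question}

The negative results we know of use the arithmetic of particular sequences. They concern, for example, the squares \cite{Pu}, the square-free numbers \cite{BT}, the primes \cite{Ni}, certain generalised polynomials \cite{Ko}, and pairs of automatic sequences in independent bases \cite{Vi,HS}. We show that dynamical hypotheses alone are enough.

\begin{theorem}
\label{thm:Mult}
Let $x$ be an infinite word over a finite alphabet. Suppose that $x$ has positive entropy, or that its language contains the language of an infinite topologically weakly mixing subshift. Then multiplication is definable in $\St_x$.
\end{theorem}

Thus every word with a decidable theory has entropy zero. No recurrence or computability is assumed. The square-free numbers are one instance of the first case. The second covers the Chacon word and the natural codings of weakly mixing interval exchanges, which have linear complexity.

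The same method gives a structure theorem. Both results are proved in Section~\ref{sec:Recurrence}.

\begin{theorem}
\label{thm:Structure}
Let $X$ be a subshift. Suppose that its model-checking problem for additive languages is not $\Sigma^0_1$-hard, or that $\B(X)\subset\B(x)$ for a word $x$ such that $\St_x$ has a decidable theory. Then there is $n$ such that
\begin{enumerate}
\item every minimal subsystem of $X$ is everywhere at most $n$-to-one over its maximal equicontinuous factor, and
\item every ergodic measure on $X$ is almost everywhere at most $n$-to-one over its Kronecker factor.
\end{enumerate}
\end{theorem}

The familiar decidable examples are built on odometers and torus rotations, and the theorem says that some group rotation must be present. The finite extension cannot be omitted, as the Thue--Morse subshift shows. The conclusion does not imply decidability, since a Sturmian subshift can have a noncomputable slope.

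For substitutions we obtain an exact criterion. A uniformly recurrent morphic word can be written as $x=\theta(y)$, where $y$ is a fixed point of a primitive substitution $\tau$ and $\theta$ is nonerasing. We call $(\theta,\tau,y)$ a \emph{presentation} of $x$. It is \emph{Pisot} if the Perron eigenvalue $\lambda$ of $\tau$ is a Pisot number (possibly an integer) and, for every return word $r$ to the letter $y_0$ in $y$, the sequence $(|\theta\tau^k(r)|)_k$ eventually satisfies the linear recurrence given by the minimal polynomial of $\lambda$. This can be checked effectively.

\begin{theorem}
\label{thm:Pisot}
Let $x$ be a nonperiodic uniformly recurrent morphic word, with any presentation, and let $X$ be the subshift it generates. The following are equivalent:
\begin{enumerate}
\item the presentation is Pisot;
\item $\St_x$ is an automatic structure;
\item the theory of $\St_x$ is decidable;
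\item the model-checking problem of $X$ for additive languages is decidable;
\item multiplication is not definable in $\St_x$.
\end{enumerate}
When they fail, the model-checking problem is $\Sigma^0_1$-complete.
\end{theorem}

This is proved in Section~\ref{sec:Substitutions}. That the first condition implies the others is essentially known \cite{BH,CCDO}, and the converse is new. It was known that the automata-theoretic method can break down outside the Pisot case \cite{MPR}. Theorem~\ref{thm:Pisot} shows that no other method can replace it. B\'eal, Perrin and Restivo \cite{BPR} ask for a decidable logic for substitution shifts, analogous to B\"uchi arithmetic. Such a logic cannot extend the first-order logic of addition and the fixed point, already for $(0\mapsto0111;\,1\mapsto0)$. A Pisot eigenvalue alone does not help: the substitution $(0\mapsto001;\,1\mapsto11100)$ has $\lambda=4$, but $|\tau^k(0)|=(2\cdot4^k+1)/3$.

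Finally, Salo asks whether context-free model-checking is decidable for substitutive subshifts, and whether one-counter model-checking is decidable for minimal, or strictly ergodic, $\Pi^0_1$ subshifts \cite{Sa}. Taking counter machines in the usual sense, with zero tests, one example answers both in the negative.

\begin{theorem}
\label{thm:Counter}
There is a primitive substitution of constant length whose subshift has a $\Sigma^0_1$-complete model-checking problem for deterministic one-counter languages.
\end{theorem}

\section{Definitions and basic observations}

\subsection{Subshifts}

We have $0\in\N$, and words are indexed from $0$. A \emph{subshift} is a closed set $X\subset S^\Z$, with $S$ finite, such that $\sigma(X)=X$ for the left shift $\sigma$. We write $\B(X)$ and $\B(x)$ for sets of finite subwords. The \emph{entropy} of $x\in S^\N$ is $\lim_n\frac1n\log|\B(x)\cap S^n|$.

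The set of limit points of $\sigma^t(y)$ as $t\to+\infty$ is denoted by $\omega(y)$. The shift acts on pairs diagonally, and $\omega(y,z)$ is defined in the same way. A point $y$ is \emph{recurrent} if $y\in\omega(y)$. A subshift $Y$ is \emph{topologically weakly mixing} if $\omega(y,z)=Y\times Y$ for some $y,z\in Y$. We refer to \cite{Gl} for Kronecker factors, maximal equicontinuous factors and entropy.

\subsection{Model-checking with addition}

For $x\in S^\N$, let $\St_x=(\N,<,+,(P_a)_{a\in S})$, where $P_a=\{i\mid x_i=a\}$. A finite word $w$ gives a similar structure on $[0,|w|)$, with addition as a ternary relation. An \emph{additive language} is the set of finite words satisfying a first-order sentence, and it is given to an algorithm by that sentence.

We use two ways of passing between finite and infinite words. First, the truth of a formula in the subword $x_{[p,p+n)}$ can be expressed in $\St_x$, with $p$ and $n$ as extra variables. Second, call a formula of $\St_x$ \emph{bounded} if each quantified variable is bounded by a sum of other variables and a constant. A bounded formula can be read as a formula about finite words, and for given values of its free variables it has the same truth value in $\St_x$ and in all long enough prefixes of $x$.

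An \emph{instance} of a formula is the relation it defines when some of its variables, the parameters, are given values. Graphs are finite, nonempty and directed, with loops allowed.

\begin{definition}
A language $L$ \emph{codes all graphs} if there are formulas $V(i,\bar p)$ and $E(i,j,\bar p)$ such that every graph is isomorphic to the graph defined by $V$ and $E$ in some word of $L$, for some parameters $\bar p$.
\end{definition}

\begin{lemma}
\label{lem:Graphs}
Suppose $L$ codes all graphs. If $L\subset\B(X)$, then the model-checking problem of $X$ for additive languages is $\Sigma^0_1$-hard. If $L\subset\B(x)$, then the theory of $\St_x$ is $\Sigma^0_1$-hard.
\end{lemma}

\begin{proof}
By Trakhtenbrot's theorem \cite[Chapter~9]{Li}, it is $\Sigma^0_1$-complete whether a first-order sentence $\phi$ holds in some finite graph. Let $\phi'$ say that, for some $\bar p$, the formulas $V$ and $E$ define a graph satisfying $\phi$. If $\phi$ has a finite model, then a word of $L$ satisfies $\phi'$. If it does not, then no finite word does. Finally, $\St_x$ can express that some subword of $x$ satisfies $\phi'$.
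\end{proof}

The next lemma is a form of Putnam's argument \cite{Pu}.

\begin{lemma}
\label{lem:Squares}
If every nonempty finite subset of $\N$ is an instance of one formula of $\St_x$, then multiplication is definable in $\St_x$.
\end{lemma}

\begin{proof}
For $a\geq1$, we have $m=a^2$ if and only if some instance contains $0$, $1$ and $m$, the successive gaps between its elements up to $m$ increase by $2$ each time, and the last of these gaps is $2a-1$. Now use $2ab=(a+b)^2-a^2-b^2$.
\end{proof}

\subsection{Substitutions and return words}
\label{sec:Return}

A word is \emph{morphic} if it is a letter-to-letter image of an infinite word $\lim_k\tau^k(a)$, where $\tau$ is a substitution. It is \emph{uniformly recurrent} if each subword occurs infinitely often with bounded gaps. If $p<p'$ are consecutive occurrences of $u$ in $x$, then $x_{[p,p')}$ is a \emph{return word} to $u$. When $u$ is a prefix, its occurrences cut $x$ into return words. Numbering the distinct return words in order of first appearance turns this factorization into a word, the \emph{derived sequence}.

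Let $x$ be nonperiodic, uniformly recurrent and morphic. We use the following facts.
\begin{itemize}
\item[(D1)] $x$ is a letter-to-letter image of a fixed point of a primitive substitution \cite{Du13}.
\item[(D2)] There is $K$ such that $|u|/K\leq|r|\leq K|u|$ whenever $r$ is a return word to a nonempty subword $u$ \cite{Du98,DHS}. In particular, every subword of length $n$ occurs in a prefix of length $O(n)$.
\item[(D3)] The prefixes of $x$ give only finitely many derived sequences \cite{Du98}.
\end{itemize}

Let $(\theta,\tau,y)$ be a presentation of $x$, where $y\in A^\N$. Define
\[ \ell_k(u)=|\theta\tau^k(u)|,\qquad e(u)=\ell_1(u)-\lambda\ell_0(u). \]
These depend only on the Parikh vector (the vector of letter counts) of $u$, and we extend them linearly to $\Z^A$. By the Perron--Frobenius theorem, there is $\gamma\in(0,1)$ such that $\ell_k(a)=\ell_\infty(a)\lambda^k+O(\lambda^{\gamma k})$ for each letter $a$, where $\ell_\infty(a)>0$. Hence $e(\tau^k(a))=O(\lambda^{\gamma k})$. A nonempty prefix of $y$ has the form $\tau^k(u_k)\cdots\tau(u_1)u_0$, with the $u_i$ of bounded length and $u_k$ nonempty. This gives the following estimate for prefixes, and (D2) applied to $y$ extends it to all subwords:
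\begin{equation}
\label{eq:Error}
e(u)=O(|u|^\gamma)\qquad\text{for }u\in\B(y).
\end{equation}

The factorization $x=\theta\tau^k(y_0)\,\theta\tau^k(y_1)\cdots$ cuts $\N$ into intervals, the \emph{tiles of level $k$}. The $i$th one has \emph{label} $y_i$. A tile of level $k+1$ labeled $a$ splits into tiles of level $k$ whose labels spell $\tau(a)$. The \emph{$k$th digit} of $n\in\N$ is $(a,j)$ if $n$ lies in the $j$th subtile, counted from $0$, of a tile of level $k+1$ labeled $a$. It equals $(y_0,0)$ as soon as the first tile of level $k$ contains $n$. The digits of $n$, together with its offset in its tile of level $0$, form its \emph{address}, which determines $n$. This is the Dumont--Thomas numeration.

\section{Recurrence and undecidability}
\label{sec:Recurrence}

\subsection{Linked sets}

A standard route to undecidability is to store arbitrary finite data in a fixed number of parameters; see for instance \cite{HS}. In a complicated subshift it is easy to find words carrying arbitrary data at \emph{some} positions. The difficulty is to define those positions, since we have no control over what lies between them. We use two points: one carries the data, and the other marks the positions by returning close to itself.

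\begin{definition}
Let $y\in X$ be recurrent and nonperiodic. A set $F\subset\omega(y)$ is \emph{linked over $y$} if $(y,z')\in\omega(y,z)$ for all $z,z'\in F$, equal or not. We then call $F$ a \emph{linked set of $X$}.
\end{definition}

Fix such $y$ and $F$, and let $y^+=y_{[0,\infty)}$. Every subword of $y$, or of a point of $F$, occurs infinitely often in $y^+$. Also, $y^+$ is not eventually periodic, since otherwise $\omega(y)$ would be a periodic orbit containing $y$. Thus the tails of $y^+$ are pairwise distinct.

We first obtain definable sets that are as sparse as we like. For $q,\ell\in\N$, let $f_q(\ell)$ be the first occurrence of $y_{[q,q+\ell)}$ in $y^+$, and let
\[ J(q)=\{\ell\mid f_q(\ell)\neq f_q(\ell+1)\}. \]
The function $f_q$ is nondecreasing and eventually equal to $q$. So $J(q)$ is finite, and $J(0)=\emptyset$.

\begin{lemma}
\label{lem:Sparse}
For every $q$ there are arbitrarily large $\ell$ such that $J(q)\cup\{\ell\}=J(q')$ for some $q'$.
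\end{lemma}

\begin{proof}
Take any $M$ with $f_q(M)=q$. Let $q'$ be the second occurrence of $y_{[q,q+M)}$ in $y^+$, and let $\ell\geq M$ be the length of the longest common prefix of the tails at $q$ and $q'$. Then $f_{q'}(m)=f_q(m)$ for $m\leq\ell$. For $m>\ell$, an occurrence of $y_{[q',q'+m)}$ is an occurrence of $y_{[q,q+M)}$ other than $q$, so $f_{q'}(m)=q'$.
\end{proof}

For $b,\ell\in\N$, let $\beta(b,\ell)$ be the largest $p\in[0,b]$ such that $y_{[p,b+\ell)}$ is a prefix of $y^+$. Put
\[ B(b,q)=\{\beta(b,\ell)\mid\ell\in J(q)\}. \]
With one more parameter to bound $J(q)$, this set is defined in $\St_{y^+}$ by a bounded formula, which does not depend on $y$.

\begin{lemma}
\label{lem:Write}
Let $z_1,\ldots,z_N\in F$ and $r\in\N$. There are $b,q,c\in\N$ such that $B(b,q)=\{b_1>\cdots>b_N\}$ and
\[ y_{[c+b_i,\,c+b_i+r)}=(z_i)_{[0,r)}\qquad\text{for all }i. \]
\end{lemma}

\begin{proof}
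We choose $0=s_1<s_2<\cdots<s_N$ and $r\leq\ell_1<\ell_2<\cdots<\ell_N$ alternately. Given $s_i$, use Lemma~\ref{lem:Sparse} to choose $\ell_i$ such that $\{\ell_1,\ldots,\ell_i\}$ is of the form $J(q_i)$, and so large that $y_{[0,s_i+\ell_i)}$ has no period in $[1,s_i]$. This is possible because $y^+$ is not periodic. If $i<N$, then since $(y,z_i)\in\omega(y,z_{i+1})$, there is $t>0$ such that $\sigma^t(y,z_{i+1})$ agrees with $(y,z_i)$ on $[0,s_i+\ell_i)$. Put $s_{i+1}=s_i+t$.

Let $b=s_N$, $q=q_N$ and $b_i=b-s_i$. At each step above we have $[t,t+s_i+\ell_i)\subset[0,s_{i+1}+\ell_{i+1})$. Hence, by downward induction on $i$,
\[ \sigma^{b_i}(y,z_N)\text{ agrees with }(y,z_i)\text{ on }[0,s_i+\ell_i). \]
The first components give $y_{[b_i,b+\ell_i)}=y_{[0,s_i+\ell_i)}$. If $y_{[p,b+\ell_i)}$ were a prefix of $y^+$ for some $p\in(b_i,b]$, then $y_{[0,s_i+\ell_i)}$ would have the period $p-b_i\in[1,s_i]$. Thus $\beta(b,\ell_i)=b_i$. The second components show that $(z_i)_{[0,r)}$ occurs in $z_N$ at $b_i$. It remains to let $c$ be an occurrence of $(z_N)_{[0,b+r)}$ in $y^+$.
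\end{proof}

We say that these parameters \emph{write the list} $z_1,\ldots,z_N$. Its \emph{entries} are $b_1,\ldots,b_N$, in this order, and the \emph{window} of $b_i$ is $y_{[c+b_i,c+b_i+r)}$. Bounded formulas can quantify over entries, say that two entries are consecutive, and compare windows letter by letter.

\begin{proposition}
\label{prop:Linked}
If $X$ has arbitrarily large finite linked sets, then $\B(X)$ codes all graphs.
\end{proposition}

\begin{proof}
Take a graph on $[1,n]$, and distinct points $z_0,\ldots,z_n$ linked over some $y$. Shifting all these points and $y$ by the same amount, we may assume that the words $(z_i)_{[0,r)}$ are distinct for some $r$. Write the list
\[ z_1,z_0,z_2,z_0,\ldots,z_n,z_0, \]
followed by $z_i,z_j,z_0$ for each edge $(i,j)$. As vertices, take the entries whose window differs from all earlier windows and from the last window. Put an edge from $p$ to $p'$ if some two consecutive entries have the windows of $p$ and $p'$, in this order. These are fixed bounded formulas, so they define the given graph in a long prefix of $y^+$.
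\end{proof}

\subsection{Finding linked sets}

Let $\mu$ be an ergodic measure on $X$. Its Kronecker factor is a rotation of a compact abelian group $Z$ with Haar measure $m$. Let $\mu=\int\mu_g\,dm(g)$ be the disintegration over $Z$. We use the standard description of the ergodic components of $\mu\times\mu$ (see \cite[Section~3]{HK}): for almost every $h\in Z$, the measure
\[ \nu_h=\int\mu_{g-h}\times\mu_g\,dm(g) \]
is ergodic under the diagonal shift.

\begin{lemma}
\label{lem:Measure}
If $\mu$ has no atoms, then for almost every $g$ there is a linked set $F$ with $\mu_g(F)=1$.
\end{lemma}

\begin{proof}
Fix $h$ such that $\nu_h$ is ergodic. Both of its marginals are $\mu$. By the ergodic theorem, for $\nu_h$-almost every $(y,z)$ the point $y$ is nonperiodic,
\[ z\in\operatorname{supp}\mu=\omega(y)\qquad\text{and}\qquad(y,z)\in\operatorname{supp}\nu_h=\omega(y,z). \]
By Fubini's theorem, for almost every $g$ there is $y$ such that the set $F$ of points $z$ with these properties has $\mu_g(F)=1$. Then $y$ is recurrent and $F$ is linked over $y$.
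\end{proof}

In the minimal case we can handle every fiber. The argument for the claim in the next proof goes back to Veech's work on the equicontinuous structure relation \cite{Ve}.

\begin{lemma}
\label{lem:Minimal}
Let $Y$ be an infinite minimal subshift, and let $\pi$ be the map onto its maximal equicontinuous factor. Every finite subset $F$ of a fiber of $\pi$ is linked over some $y\in Y$.
\end{lemma}

\begin{proof}
Let $z,z'\in F$, let $V$ be a neighborhood of $z'$, and let $U\subset Y$ be open and nonempty. We claim that there are arbitrarily large $t$ with $\sigma^t(z)\in V$ and $U\cap\sigma^{-t}(U)\neq\emptyset$.

Take an invariant measure $\mu$ on $Y$. The numbers $\mu(U\cap\sigma^{-t}(U))$ are the Fourier coefficients of a positive measure on the circle, which has an atom of mass at least $\mu(U)^2>0$ at $0$. Write them as $\phi_d(t)+\phi_c(t)$, according to the discrete and continuous parts of this measure. The series for $\phi_d$ converges uniformly and $\phi_d(0)>0$. So there are $\epsilon>0$, an element $\alpha$ of a finite-dimensional torus $T$, and a neighborhood $W$ of $0\in T$, such that $|\phi_d(t)|>\epsilon$ whenever $t\alpha\in W$. By Wiener's lemma, $|\phi_c(t)|<\epsilon$ outside a set of density zero. It therefore suffices to show that the set
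\[ R=\{t\in\N\mid\sigma^t(z)\in V,\ t\alpha\in W\} \]
has positive lower density.

Consider the map $(w,k)\mapsto(\sigma(w),k+\alpha)$ on $Y\times T$. A minimal subset projects onto $Y$, and its translates in the second coordinate are minimal. So some minimal subset $M$ contains $(z,0)$. Two translates of $M$ are equal or disjoint, so the fibers of $M$ over $Y$ are cosets of the closed subgroup $H$ of translations preserving $M$. This gives a map $\rho:Y\to T/H$ with $\rho(\sigma(w))=\rho(w)+\alpha$, which is continuous because its graph is closed. Hence $\rho$ factors through $\pi$, so $\rho(z')=\rho(z)$ and $(z',0)\in M$. By minimality of $M$, the forward orbit of $(z,0)$ visits $V\times W$ with bounded gaps. This proves the claim.

Now fix $z,z'\in F$ and $k\in\N$. Consider the set of $y\in Y$ such that, for some $t>k$, the pairs $\sigma^t(y,z)$ and $(y,z')$ agree on $[-k,k]$. It is open. It is dense, by the claim applied to cylinders $U$ which specify at least the coordinates $[-k,k]$. By Baire's theorem some $y$ lies in all these sets, and $F$ is linked over it.
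\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Structure}]
By Lemma~\ref{lem:Graphs} and Proposition~\ref{prop:Linked}, there is $n\geq1$ such that all linked sets of $X$ have at most $n$ elements. Finite minimal subsystems and atomic ergodic measures are themselves rotations. For the others, apply Lemmas~\ref{lem:Minimal} and~\ref{lem:Measure}.
\end{proof}

\subsection{Defining multiplication}

\begin{proof}[Proof of Theorem~\ref{thm:Mult}]
In both cases we find $y$ with $\B(y)\subset\B(x)$, and a bounded formula whose instances in $\St_{y^+}$ include every nonempty finite set $A\subset\N$. Adding a parameter to bound $A$, we get the same instances in long prefixes of $y^+$. These are subwords of $x$, so Lemma~\ref{lem:Squares} applies.

Suppose first that $Y$ is infinite, $\B(Y)\subset\B(x)$ and $\omega(y,z)=Y\times Y$. Since $\mathrm{id}\times\sigma$ commutes with the diagonal shift, $\omega(y,\sigma^i(z))=Y\times Y$ for all $i$. So the orbit of $z$ is linked over $y$. Given $A\subset[0,n]$, choose $r$ such that the words $z_{[i,i+r)}$ for $i\in[0,n]$ are distinct, and write a list of the points $\sigma^i(z)$ with $i\in A$. Let $d$ be an occurrence of $z_{[0,n+r)}$ in $y^+$. Then $A$ is the set of $i\leq n$ such that $y_{[d+i,d+i+r)}$ is a window of the list.

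Suppose next that $x$ has positive entropy. By the variational principle, there is an ergodic measure $\mu$ on $S^\Z$ with entropy $h(\mu)>0$ and $\B(\operatorname{supp}\mu)\subset\B(x)$. It has no atoms. Let $H_n(g)$ be the Shannon entropy of the coordinates $[0,n)$ under $\mu_g$. The Kronecker factor has entropy zero, so $\int H_n(g)\,dm(g)\geq nh(\mu)$. Since $H_n(g)/n$ is bounded, Fatou's lemma gives $\limsup_nH_n(g)/n>0$ on a set of positive measure. By Lemma~\ref{lem:Measure}, there is a set $F$, linked over some $y\in\operatorname{supp}\mu$, such that
\[ \limsup_n\frac1n\log|\{z_{[0,n)}\mid z\in F\}|>0. \]

Fix $z_0\in F$ to serve as a separator, and let $F'$ consist of the points of $F$ that differ from $z_0$ somewhere in $\N$. The inequality still holds for $F'$. Write $\delta(z,z')$ for the first nonnegative coordinate where $z$ and $z'$ differ, if there is one, and let $D$ be the set of values of $\delta$ on $F'\times F'$. For $z\in F'$, the word $z_{[0,n)}$ is determined by its letters in $D\cap[0,n)$. Hence $D$ has positive upper density.

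It follows that there is a bound on the size of a family of pairwise disjoint translates $D+k$ with $k\in\N$. Take a maximal family $D+k_1,\ldots,D+k_s$. For every $i\in\N$, the set $D+i$ meets one of them, so
\begin{equation}
\label{eq:Difference}
i+\delta(z_3,z_4)=k_j+\delta(z_1,z_2)
\end{equation}
for some $j$ and some $z_1,\ldots,z_4\in F'$.

Given $A$, choose such a representation for each $i\in A$. We write $s$ lists. The $j$th begins with $z_0$, and continues with $z_1,z_2,z_3,z_4,z_0$ for each chosen representation that uses $k_j$. Take $r$ so large that points of the lists which differ in $\N$ already differ in $[0,r)$. Then $i\in A$ if and only if, for some $j$, the $j$th list has four consecutive windows, none equal to its first window, which satisfy \eqref{eq:Difference}. This is a bounded formula independent of $A$.
\end{proof}

\section{Substitutions and decidability}
\label{sec:Substitutions}

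Until Section~\ref{sec:Counter}, the word $x$ is nonperiodic, uniformly recurrent and morphic, and we use the notation of Section~\ref{sec:Return}.

\subsection{Decidability in the Pisot case}

The arguments in this subsection are of a known kind: compare \cite{Ho,Ad} for the first lemma and \cite{BH,CCDO} for the rest. We include them because we need these exact statements.

\begin{lemma}
\label{lem:Bounded}
A presentation is Pisot if and only if $e$ is bounded on the prefixes of $y$.
\end{lemma}

\begin{proof}
Suppose it is Pisot. Then $e(\tau^k(r))=\ell_{k+1}(r)-\lambda\ell_k(r)$ tends to $0$ exponentially for each return word $r$ to $y_0$. Let $u$ be a nonempty prefix of $y$ followed by $y_0$. Then $u=\tau(u')w$, where $u'$ is a shorter prefix followed by $y_0$, and $w$ is a concatenation of boundedly many return words to $y_0$. Iterating this and summing a geometric series bounds $e(u)$. The lengths of such prefixes have bounded gaps, so $e$ is bounded on all prefixes.

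Conversely, suppose $e$ is bounded on prefixes. The Gottschalk--Hedlund theorem \cite[Theorem~2.9.4]{KH} says that, on a minimal system, a continuous function with bounded ergodic sums at some point is a continuous coboundary. So $e(w_0)=f(\sigma(w))-f(w)$ for a continuous function $f$ on the one-sided orbit closure of $y$. For a return word $r$ to $y_0$, we get $e(\tau^k(r))=f(w')-f(w)$ for two points $w,w'$ that both begin with $\tau^k(y_0)$. Hence $\ell_{k+1}(r)-\lambda\ell_k(r)\to0$.

Let $Q$ be the polynomial of the shortest recurrence that $(\ell_k(r))_k$ eventually satisfies. It is monic with integer coefficients, $Q(0)\neq0$ and $Q(\lambda)=0$. The corresponding polynomial of $(\ell_{k+1}(r)-\lambda\ell_k(r))_k$ is $Q(t)/(t-\lambda)$. As this sequence tends to $0$, all roots of $Q(t)/(t-\lambda)$ have modulus less than $1$. So $\lambda$ is a Pisot number. Moreover $Q$ is its minimal polynomial, since any further factor would have a nonzero integer constant term of modulus less than $1$.
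\end{proof}

A \emph{carry} is a vector $v_1+v_2-v_3$, where the $v_i$ are Parikh vectors of prefixes of $y$.

\begin{lemma}
\label{lem:Carries}
Suppose the presentation is Pisot, and fix $R$. The carries $v$ such that $|\ell_k(v)|\leq R\lambda^k$ for some $k$ give only finitely many sequences $(\ell_j(v))_{j\in\N}$.
\end{lemma}

\begin{proof}
Since $\tau$ maps prefixes to prefixes, Lemma~\ref{lem:Bounded} gives $C$ such that $|\ell_{j+1}(v)-\lambda\ell_j(v)|\leq C$ for all $j$ and all carries $v$. Hence
\[ |\lambda^{-j}\ell_j(v)-\lambda^{-k}\ell_k(v)|\leq C/(\lambda-1) \]
for all $j$ and $k$. This bounds the first $|A|$ terms of the sequences in question. By the Cayley--Hamilton theorem, these terms determine the rest.
\end{proof}

A structure is \emph{automatic} if its elements can be named by the words of a regular language so that its relations are recognized by finite automata reading the names in parallel. Such a structure has a decidable theory, by B\"uchi's argument (see \cite{BHMV}).

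\begin{proposition}
\label{prop:Automatic}
If $x$ has a Pisot presentation, then $\St_x$ is automatic.
\end{proposition}

\begin{proof}
Name numbers by their addresses, read from the top level down and padded with leading digits $(y_0,0)$. The addresses form a regular language, and the order and the predicates $P_a$ are clearly recognizable.

Consider three numbers $n_1,n_2,n_3$. After their digits of levels at least $k$ have been read, let $v_i$ be the Parikh vector of the labels of the tiles of level $k$ before the one containing $n_i$, and let $v=v_1+v_2-v_3$. The automaton stores the sequence $(\ell_j(v))_j$, which is initially zero. Reading the next digits replaces it by $(\ell_{j+1}(v)+\ell_j(w))_j$, where $w$ depends only on those digits. At the end, $n_1+n_2-n_3$ is determined by $\ell_0(v)$ and the offsets.

The tile of level $k$ containing $n_i$ begins at $\ell_k(v_i)$. So if $n_1+n_2=n_3$, then $|\ell_k(v)|\leq R\lambda^k$ at level $k$, for a constant $R$. The automaton may therefore reject on leaving the finite set of Lemma~\ref{lem:Carries}.
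\end{proof}

\subsection{A definable presentation}

The structure $\St_x$ is given only the letters of $x$, and no substitution. We now recover one inside it. For $n\geq1$, let $O_n$ be the set of occurrences of $x_{[0,n)}$ in $x$.

\begin{lemma}
\label{lem:Definable}
There are a presentation of $x$ and an increasing sequence $U_k=\Theta(\lambda^k)$ such that $O_{U_k}$ is the set of left endpoints of the tiles of level $k$. The set $\{U_k\mid k\in\N\}$ is defined by a bounded formula. So is, for each $a$, the set of pairs $(p,U_k)$ such that a tile of level $k$ labeled $a$ begins at $p$.
\end{lemma}

\begin{proof}
For $p\geq1$, let $m(p)$ be the length of the longest common prefix of $x$ and $\sigma^p(x)$. By (D2), $m(p)\leq Kp$. Write $O_n=\{0=p_0<p_1<\cdots\}$. The \emph{type} of this set consists of its derived sequence $y$ and the preorder on positive integers given by $m(p_i)\leq m(p_{i'})$.

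There are finitely many types. To see this, let $u=x_{[0,n)}$, and let $r_a$ be the return word numbered $a$. The word $r_au$ contains $u$ only as a prefix and as a suffix. So for $a\neq b$, neither of $r_au$ and $r_bu$ is a prefix of the other, and their longest common prefix has a length $c_{ab}\in[n,n+|r_a|)$. Given $i\geq1$, let $j$ be least such that $a=y_j$ differs from $b=y_{i+j}$. Then
\[ m(p_i)=p_j+c_{ab}\in[p_j+n,\,p_{j+1}+n). \]
Thus the type is determined by $y$ and the relative order of the numbers $c_{ab}$, and (D3) applies.

The sets $O_n$ are infinite and decrease to $\{0\}$. The next distinct set after $O_n$ is obtained by deleting those $p_i$, $i\geq1$, for which $m(p_i)$ is least. The type determines the surviving indices, and these cut $y$ into blocks. Two blocks spell the same word $s$ of $x$ only if they are equal, because the occurrences of $u$ in $su$ recover the block. Hence the type determines the next type, and also how the new return words are written in terms of the old ones.

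So the types of the successive distinct sets form an orbit of a map on a finite set. Fix a type that occurs infinitely often, with derived sequence $y$. Let $C_0\supsetneq C_1\supsetneq\cdots$ be all the sets $O_n$ of this type, and let $\theta_k$ send each letter to the corresponding return word for $C_k$. Then $\theta_k(y)=x$, and $\theta_{k+1}=\theta_k\tau$ for a single substitution $\tau$ with $\tau(y)=y$. Let $U_k$ be the largest $n$ with $O_n=C_k$. By (D2), $|\theta_k(a)|=\Theta(U_k)$ for all $a$. Thus the subwords $\tau^k(a)$ of $y$ become arbitrarily long. As $y$ is uniformly recurrent along with $x$, the substitution $\tau$ is primitive. So $(\theta_0,\tau,y)$ is a presentation, and $U_k=\Theta(\lambda^k)$.

For fixed $a$, a bounded formula in $p$ and $n$ can say that $p\in O_n$ and that the return word at $p$ has number $a$. The finitely many types are told apart by finitely many letters of the derived sequence and finitely many comparisons of values $m(p_i)$. By (D2), all numbers involved in these tests are $O(n)$, and so is the first witness of $O_n\neq O_{n+1}$. This gives the required formulas.
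\end{proof}

We call this the \emph{definable presentation}.

\begin{lemma}
\label{lem:Independent}
If the definable presentation is Pisot, then every presentation of $x$ is Pisot.
\end{lemma}

\begin{proof}
If $U_k\leq n<U_{k+1}$, then each element of $O_n+O_n-O_n$ is $\ell_k(v)$ for a carry $v$ of the definable presentation. By Lemma~\ref{lem:Carries}, for every $R$ there is $N$ such that
\begin{equation}
\label{eq:Sums}
|(O_n+O_n-O_n)\cap[-Rn,Rn]|\leq N\qquad\text{for all }n.
\end{equation}

Now let the notation refer to an arbitrary presentation, and let $d=|A|$. For $s\in\N$, let $u_s$ be the longest prefix of $y$ that is followed by $y_0$ and has $\ell_\infty(u_s)\leq s$. Then $s-\ell_\infty(u_s)$ is bounded. Let $v_s$ be the Parikh vector of $u_s$, and consider the vectors $w=v_s+v_t-v_{s+t}$. The numbers $\ell_\infty(w)$ are bounded, so we can fix $R$ with $|\ell_\infty(w)|<R\,\ell_\infty(y_0)$ for all of them.

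We have $\ell_k(v_s)\in O_n$ for $n=\ell_k(y_0)$. So by \eqref{eq:Sums}, on any finite family of the vectors $w$, the function $\ell_k$ takes at most $N$ values for all large $k$. The tuple $(\ell_k(w),\ldots,\ell_{k+d-1}(w))$ then takes at most $N^d$ values. From index $d$ on, the sequences $(\ell_j(w))_j$ satisfy a common recurrence of order at most $d$ with nonzero constant coefficient, which can be run backwards. Hence, for $k\geq d$, the tuple determines $\ell_d(w)$ and $\ell_{d+1}(w)$. As the finite family was arbitrary, $\ell_d(w)$ and $\ell_{d+1}(w)$ take finitely many values altogether.

Thus $f(s)=e(\tau^d(u_s))$ satisfies $|f(s)+f(t)-f(s+t)|\leq C$ for a constant $C$, and so $|f(s)-f(js)/j|\leq C$ for all $j\geq1$. By \eqref{eq:Error}, $f(js)/j\to0$, so $f$ is bounded. The lengths of the prefixes $\tau^d(u_s)$ have bounded gaps, and Lemma~\ref{lem:Bounded} finishes the proof.
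\end{proof}

\subsection{Undecidability in the non-Pisot case}

In this subsection we use the definable presentation, and represent the level $k$ by the number $U_k$. By Lemma~\ref{lem:Definable}, bounded formulas define the order of levels and the $k$th digit of a number.

We can also quantify over finite sets of levels. Choose $c$ with $U_c\geq\ell_0(y_0)+U_0$. Every tile of level $c$ begins at an occurrence of $x_{[0,U_c)}$, so $\tau^c(a)$ begins with $y_0$ for all $a$. Let a number code the finite set of levels at which its digit $(a,j)$ has $j\neq0$. Every finite set $E$ with gaps larger than $c$ has a code. Namely, descend from the first tile of a high level, taking the second subtile when its level is in $E$ and the first subtile otherwise. Whenever we need a second subtile, we are in a tile labeled $y_0$, and $|\tau(y_0)|\geq2$. An arbitrary subset of $[0,k]$ is a union of $c+1$ such sets, with codes of size $O(U_k)$.

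The failure of the Pisot condition lets us connect distant levels.

\begin{lemma}
\label{lem:Jump}
If the definable presentation is not Pisot, then a bounded formula defines the graph of a strictly increasing function $H$ on levels with $H(k)>2k$ for all $k$.
\end{lemma}

\begin{proof}
For $n$ in the $i$th tile of level $0$, let $\Phi(n)=\ell_1(y_{[0,i)})$. This is the left endpoint of a tile of level $1$, namely the one whose $(k+1)$th digit is the $k$th digit of $n$ for all $k$. Only levels with $U_k=O(n+\Phi(n))$ need to be inspected, so the graph of $\Phi$ has a bounded definition. By \eqref{eq:Error},
\[ \Phi(p+m)-\Phi(p)=\lambda m+O(m^\gamma) \]
uniformly in $p$. Define
\[ \Delta(n)=\max_{m\leq n}\ \max_{p,q\in\N}\ \big|(\Phi(p+m)-\Phi(p))-(\Phi(q+m)-\Phi(q))\big|. \]
This function is nondecreasing, subadditive and $O(n^\gamma)$. By (D2) for $y$, we may restrict to $p,q=O(n)$, so its graph has a bounded definition.

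Moreover, $\Delta$ is unbounded. Indeed, the averages over $j$ of $\Phi(jm+m)-\Phi(jm)$ tend to $\lambda m$, and $\Phi(0)=0$, so $|\Phi(m)-\lambda m|\leq\Delta(m)$. For a prefix $u$ of $y$ and $m=\ell_0(u)$, the left side is $|e(u)|$, which is unbounded by Lemma~\ref{lem:Bounded}.

We can therefore define the nondecreasing function
\[ g(k)=\min\{j\mid\Delta(U_j)\geq U_k\}. \]
There is a constant $C$ such that, for all $k,t\in\N$,
\begin{equation}
\label{eq:Growth}
g(k)\geq k/\gamma-C\qquad\text{and}\qquad g(k+t)\geq g(k)+t-C.
\end{equation}
The first inequality follows from $\Delta(n)=O(n^\gamma)$, and it implies the second when $g(k)=0$. When $g(k)>0$, we have $\Delta(U_{g(k)-1})<U_k$, so subadditivity gives
\[ U_{k+t}\leq\Delta(U_{g(k+t)})\leq\lceil U_{g(k+t)}/U_{g(k)-1}\rceil\,U_k. \]
The second inequality follows because $U_j=\Theta(\lambda^j)$.

Put $G(k)=\max_{j\leq k}(g(j)+k-j)$. Then $G(0)=g(0)$ and $G(k+1)=\max(G(k)+1,g(k+1))$, so $G$ is strictly increasing. By \eqref{eq:Growth}, $0\leq G-g\leq C$. We can thus define $G(k)$ by quantifying over the partition of $[0,k]$ according to the value of $G-g$, and checking the recursion. No level above $G(k)$ is needed, so this definition is bounded. Since $\gamma<1$, a fixed iterate of $G$ plus a constant can be taken as $H$.
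\end{proof}

It is classical that such a function makes weak monadic logic undecidable \cite{ER}, and Villemaire \cite{Vi} used a function of this kind to define multiplication from two independent bases. We prove the version we need.

\begin{lemma}
\label{lem:Relations}
Under the hypothesis of Lemma~\ref{lem:Jump}, every finite binary relation on levels is an instance of one bounded formula.
\end{lemma}

\begin{proof}
Call a level a \emph{root} if it is not a value of $H$. The levels are partitioned into \emph{chains} $\{a,H(a),H^2(a),\ldots\}$, one for each root $a$. Two levels $k\leq k'$ are in the same chain if and only if $k$ belongs to every subset of $[0,k']$ that contains $k'$ and is closed under taking preimages by $H$.

The interval $[k,H(k))$ has more than $k$ elements, of which at most $k$ are values of $H$. So the least root $k^*\geq k$ satisfies $k^*<H(k)$. The chains of $k$ and $k^*$ together determine $k$: if $k<l$ are in the same chain, then $k^*<H(k)\leq l\leq l^*$, and distinct roots have distinct chains.

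Let $R\subset[0,n]^2$. Put $m_0=H(n)$ and $m_{i+1}=H(m_i)$, and call the intervals $[m_i,m_{i+1})$ for $i<|R|$ \emph{rows}. Every row meets every chain with root at most $m_0$ exactly once. Assign one row to each pair $(k,l)\in R$. Put the elements of this row in the chains of $k,k^*,l,l^*$ into four sets $E_1,E_2,E_3,E_4$, respectively. Then a pair $(k,l)\in[0,n]^2$ is in $R$ if and only if some row contains elements of $E_1,E_2,E_3,E_4$ in the chains of $k,k^*,l,l^*$, respectively. The parameters are $n$, the sets $E_j$, the set of the $m_i$, and the level $m_{|R|}$, which bounds all quantifiers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pisot}]
If the given presentation is Pisot, then $\St_x$ is automatic by Proposition~\ref{prop:Automatic}. So its theory is decidable, and conditions 4 and 5 follow.

Suppose it is not Pisot. By Lemma~\ref{lem:Independent}, neither is the definable presentation. By Lemma~\ref{lem:Relations}, the language $\B(x)=\B(X)$ codes all graphs, with an initial segment of the levels as vertex set. This language is recursively enumerable, so by Lemma~\ref{lem:Graphs} the model-checking problem is $\Sigma^0_1$-complete, and conditions 2--4 fail.

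It remains to define multiplication. Lemma~\ref{lem:Relations} lets us quantify over the finite tables that witness a recursion, so addition and multiplication of \emph{levels} are definable. Hence so is every computable relation on levels. The digits and the offset of an integer are computable from it. We can therefore express, as a relation between a position $p$ and a level $n$, that the address of the integer $n$, computed in the arithmetic of levels, equals the address of $p$, read from the tiles. This relation holds exactly when $p=n$. So the map $n\mapsto U_n$ is definable, and it carries the multiplication of levels back to $\N$.
\end{proof}

\subsection{Model-checking for one-counter languages}
\label{sec:Counter}

A counter can be multiplied by a constant while reading blocks of geometrically growing length. Such blocks cannot occur in a minimal subshift, so we interrupt them by words that have no effect on the counter. Balanced brackets play a similar role in Salo's minimal subshift with undecidable context-free model-checking \cite{Sa}.

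\begin{proof}[Proof of Theorem~\ref{thm:Counter}]
The alphabet consists of $s,a,b,c$ and barred copies of these letters. Let $\rho$ be the substitution $(s\mapsto sab;\,a\mapsto a^3;\,b\mapsto b^3;\,c\mapsto c^3)$, extended so as to commute with the bar. Then
\[ \rho^k(s)=s\prod_{j<k}a^{3^j}b^{3^j}. \]
We call $a^{3^j}b^{3^j}$ \emph{block $j$}. Define
\[ W=c^{18}\,s\,\bar c^{\,9}\,\bar s\,\bar c^{\,9},\qquad\tau(t)=\rho(t)W\quad\text{for every letter }t. \]
The substitution $\tau$ has constant length, and each $\tau^2(t)$ contains every letter.

A \emph{weighting} is an additive map $h$ from words to $\Z$ with $h(\bar t)=-h(t)$, $h(s)=0$, $h(c)=1$ and $|h(a)|,|h(b)|\leq9$. We denote it by the pair $(h(a),h(b))$. A word is \emph{neutral} if each letter occurs in it as often as its barred copy, and all its prefixes have nonnegative weight under every weighting. Subwords of $\rho^k(s)$ have weights of absolute value less than $9\cdot3^k$, and it follows that $\rho^k(W)$ is neutral.

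Since $\tau^{k+1}(t)=\tau^k(\rho(t))\tau^k(W)$, the word $\tau^k(w)$ is obtained from $\rho^k(w)$ by inserting words $\tau^j(W)$ with $j<k$. By induction, every $\tau^k(W)$ is neutral. Also by induction, every occurrence of $s$ in a word $\tau^n(c)$ begins a subword obtained from
\begin{equation}
\label{eq:Skeleton}
\rho^k(s)\,\bar c^{\,9\cdot3^k},
\end{equation}
for some $k$, by inserting neutral words. Every $k$ arises in this way.

Our automata check that the input begins with $s$, and then work in \emph{phases}. Each phase has a weighting. The automaton adds the weight of each letter to its counter, and remembers the number of letters $b$ minus the number of letters $\bar b$ in the phase, modulo $6$. The phase ends at the first letter that would make the counter negative. If this letter is $\bar c$, the automaton rejects. Otherwise it is treated as the first letter of the next phase. Bounded changes and comparisons with constants are handled by the finite control in the usual way. Neutral words have no effect on such an automaton, so it suffices to follow it on \eqref{eq:Skeleton}.

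Say that the automaton \emph{holds $v$ in block $j$}, where $1\leq v<3^j$, if a phase ends with counter $0$ after exactly $v$ letters $b$ of that block. The first phase starts with counter $2$ and weighting $(0,-1)$, so it ends holding $1$ in block $1$. Suppose the automaton holds $v$ in block $j$. A phase with weighting $(-1,3)$ raises the counter to $3^{j+1}-3v$, and ends with counter $0$ when exactly $3v$ letters $a$ of block $j+1$ remain. Let $p/q\in\{2,3,1/2,1/3\}$ be in lowest terms, with $q\mid v$. A phase with weighting $(p,-3q)$ now ends holding $pv/q$ in block $j+1$, and the automaton knows this number modulo $6$.

The automaton can thus simulate any given two-counter machine started with empty counters, coding the counter values $i,i'$ by $v=2^i3^{i'}$ as in \cite{Mi}. It accepts once the machine halts. If the machine halts, this happens inside $\rho^k(s)$ for large $k$. If it does not, then at the end of $\rho^k(s)$ the counter is at most $2$ or is the weight of a subword of $\rho^k(s)$. So it is less than $9\cdot3^k$, and the automaton rejects at a letter $\bar c$.

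The language of the subshift consists of the subwords of the words $\tau^n(c)$. It therefore contains an accepted word if and only if the machine halts, and this halting problem is $\Sigma^0_1$-complete \cite{Mi}. The model-checking problem is clearly $\Sigma^0_1$.
\end{proof}

Since $\tau$ has constant length, the same subshift is decidable for additive languages.

\subsection{Some open problems}

Theorem~\ref{thm:Mult} shows that a word with a decidable theory has subexponential complexity. The proof uses recurrence only qualitatively, and gives no rate.

\begin{question}
If the theory of $\St_x$ is decidable, is the number of subwords of $x$ of length $n$ bounded by a polynomial in $n$?
\end{question}

Theorem~\ref{thm:Pisot} and Lemma~\ref{lem:Graphs} restrict the minimal subsystems of any substitutive subshift that is decidable for additive languages. They say nothing about how these subsystems are joined together.

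\begin{question}
Which morphic words that are not uniformly recurrent have a decidable theory?
\end{question}

The substitution of Theorem~\ref{thm:Counter} was designed for the purpose, and we do not know how typical it is.

\begin{question}
Is there an infinite minimal substitutive subshift whose model-checking problem for context-free languages is decidable?
\end{question}

\end{document}
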